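\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Short proofs for graphical potential games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a one-paragraph proof of the theorem of Babichenko and Tamuz
  that the potential of a graphical game is a sum of local potentials,
  one for each maximal clique. The proof is a single induction, and
  uses neither probability nor M\"obius inversion. The correspondence
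  with Markov random fields follows, as does the Hammersley--Clifford
  theorem.

  We also reprove their bound on the number of updates of one player
  along a better-response path. The argument is a direct count that
  does not need the decomposition, and it works under a weaker
  hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

In a potential game (Monderer and Shapley~\cite{MS}), one function
records what every player gains from every unilateral deviation. In a
graphical game (Kearns, Littman and Singh~\cite{KLS}), the players sit
on a graph and are affected only by their neighbors. Many models of
coordination, congestion and local competition have both features.
Babichenko and Tamuz~\cite{BT} characterized these games. Their main
theorem says that the potential is a sum of \emph{local potentials},
each depending on the strategies in one maximal clique. They prove it
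by turning the potential into a probability distribution, showing that
this is a Markov random field, and applying the Hammersley--Clifford
theorem.

The purpose of this paper is to prove the theorem directly from the
definitions. We do the same for the main dynamic result of~\cite{BT},
which bounds how often a single player can update her strategy. Both
proofs work by freezing some of the players.
\begin{enumerate}
\item Freeze everyone outside a set $W$. If $W$ is not a clique, then
  the resulting potential is a signed sum of three potentials of the
  same kind, with smaller sets. Repeating this leaves only cliques
  (Theorem~\ref{thm:main}).

\item Replay a better-response path with a set $A$ of players frozen.
  Comparing the potential along the two paths bounds the number of
  updates in $A$ in terms of the number of updates next to $A$.
  Applied to the balls around a player, this bounds her own updates
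  (Theorem~\ref{thm:updates}).
\end{enumerate}

The first argument appears in Section~\ref{sec:char}, where we also
deduce the rest of the characterization in~\cite{BT}. The second
appears in Section~\ref{sec:paths}; it recovers the bound of~\cite{BT}
with the same constants. Finally, Section~\ref{sec:infinite} carries
that bound over to infinite graphs. No proof in the paper relies on an
outside result.

\subsection{Related Literature.}

The decomposition theorem is equivalent to the Hammersley--Clifford
theorem for finite state spaces, so our proof should be compared with
proofs of either. Ortiz~\cite{Ortiz}, like Babichenko and Tamuz,
deduces the former from the latter.

Two of our ingredients are classical: resetting coordinates to a
reference configuration, and the four-term identity~\eqref{eq:four}.
They go back to Hammersley and Clifford~\cite{HC}, who expand a product
of resetting operators in their ``blackening algebra'' (see
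Clifford~\cite{Clifford}), and to Grimmett~\cite{Grimmett} and
Besag~\cite{Besag}. The simplest earlier proof that we know, and the
closest to ours, is Grimmett's, in the condensed form given by
Gill~\cite{Gill}. In our notation, it introduces the alternating sums
$\sum_{U\subseteq W}(-1)^{|W\setminus U|}\Phi_U$, recovers $\Phi$ from
them by M\"obius inversion, and groups their terms in fours so as to
deduce from~\eqref{eq:four} that they vanish unless $W$ is a clique.
Our observation is that all three steps can be dropped: read as a
recursion, \eqref{eq:four} already is the decomposition. We thereby
give up a closed formula for the local potentials, which the theorem
does not ask for. We have not found the proof in this form elsewhere,
although an argument this short may have been noticed before.

There are several more recent proofs. Sergeant-Perthuis~\cite{SP} and
Arditti, Como and Fagnani~\cite{ACF} first show, also by fixing
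coordinates and by induction, that any two decompositions of a function
have a common refinement. This is longer, and yields more general
results on hypergraphs. Kahle and Sullivant~\cite{KS} give an algebraic
proof, in which the configurations supported on cliques likewise supply
the free parameters. Borkar~\cite{Borkar} bases a short proof on a
criterion for conditional independence to survive a change of measure;
we need no such criterion.\footnote{We have seen only the opening
  of~\cite{Borkar} and excerpts of~\cite{KS}, and compare only the
  tools described there.}

For better-response paths, Babichenko and Tamuz discount each local
potential geometrically in its distance from the given player, and show
that the discounted sum is monotone. This method comes from the study
of majority dynamics; see Moran~\cite{Moran}, Ginosar and
Holzman~\cite{GH} and Tamuz and Tessler~\cite{TT}. We keep its
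underlying idea, which is to set a gain of at least one against a
bounded loss. We dispense with the cliques, the local potentials and
the discounted sum.

\section{Example.}
\label{sec:example}

The whole method can be seen in a small case. Seat players $1,2,3,4$
around a cycle, and let $\Phi$ be a potential of a graphical game among
them. Give each player a default strategy. Write $\Phi_{124}$ for the
potential when only players $1$, $2$ and $4$ are free and player $3$ is
frozen at her default, and similarly for other sets.

What player $1$ gains by leaving her default does not depend on whether
player $3$ is frozen. That is,
$\Phi-\Phi_{234}=\Phi_{124}-\Phi_{24}$, or
\[
  \Phi=\Phi_{234}+\Phi_{124}-\Phi_{24}.
\]
Players $2$ and $4$ are not neighbors either, so each term splits
again:
\[
  \Phi=(\Phi_{34}+\Phi_{23}-\Phi_3)+(\Phi_{14}+\Phi_{12}-\Phi_1)
  -(\Phi_4+\Phi_2-\Phi_\emptyset).
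\]
Every term now depends only on the strategies along one edge.

\section{Definitions.}

\subsection{Games.}
The set of players $V$ is finite, except in
Section~\ref{sec:infinite}. Player $i$ has a finite nonempty strategy
set $\cS_i$ and a payoff function $u_i\colon\cS\to\R$, where
$\cS=\prod_i\cS_i$. We write $a^W$ for the restriction of a profile $a$
to $W\subseteq V$, and $a_{-i}$ for $a^{V\setminus\{i\}}$. If $a$ and
$b$ differ at most in coordinate $i$, then $u_i(b)-u_i(a)$ is the
\emph{gain} of $i$ in moving from $a$ to $b$. Two games $u$ and $w$ are
\emph{strategically equivalent} if, for each $i$, the function
$u_i-w_i$ does not depend on $a_i$; that is, if they have the same
gains.

\subsection{Graphical games.}
Let $G=(V,E)$ be a simple undirected graph, and let $N(i)$ be the set
of neighbors of $i$. A \emph{clique} is a set of pairwise adjacent
vertices; singletons and the empty set count as cliques. The set of
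maximal cliques is $\cC(G)$.

\begin{definition}
  A game is \emph{graphical} on $G$ if $u_i$ does not depend on $a_j$
  whenever $j\notin N(i)\cup\{i\}$.
\end{definition}

\subsection{Potential games.}
We consider exact potentials only.

\begin{definition}
  A function $\Phi\colon\cS\to\R$ is a \emph{potential} of a game if
  $\Phi(b)-\Phi(a)=u_i(b)-u_i(a)$ whenever $a$ and $b$ differ at most
  in coordinate $i$.
\end{definition}

Equivalently, for each $i$ the function $u_i-\Phi$ does not depend on
$a_i$.

\subsection{Markov random fields.}
Let $X$ be a random element of $\cS$. A set $A\subseteq V$ is a
\emph{$(U,W)$-cut} if it meets every path from $U$ to $W$.

\begin{definition}
  $X$ is a \emph{Markov random field} on $G$ if $X^U$ and $X^W$ are
  independent given $X^A$ whenever $A$ is a $(U,W)$-cut.
\end{definition}

We call $X$ \emph{positive} if every profile has positive probability.

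\section{Characterization of the games.}
\label{sec:char}

\subsection{Decomposing the potential.}

We begin with the main theorem.

\begin{theorem}[{\cite[Theorem 4.1]{BT}}]
  \label{thm:main}
  If $\Phi$ is a potential of a graphical game on $G$, then there are
  functions $\Phi^C\colon\prod_{i\in C}\cS_i\to\R$ such that
  \begin{equation}
    \label{eq:decomp}
    \Phi(a)=\sum_{C\in\cC(G)}\Phi^C(a^C)\qquad\text{for all }a\in\cS.
  \end{equation}
\end{theorem}

\begin{proof}
  Fix a profile $o$. For $W\subseteq V$ let
  $\Phi_W(a)=\Phi(a^W,o^{V\setminus W})$, which depends only on $a^W$.
  If $W$ is not a clique, then it contains two distinct non-adjacent
  players $i$ and $j$, and
  \begin{equation}
    \label{eq:four}
    \Phi_W-\Phi_{W\setminus\{i\}}
    =\Phi_{W\setminus\{j\}}-\Phi_{W\setminus\{i,j\}}.
  \end{equation}
  Indeed, each side, evaluated at $a$, is a gain of $i$ in moving from
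  $o_i$ to $a_i$, and the two situations differ only in the strategy of
  $j$, which does not affect $u_i$. This expresses $\Phi_W$ in terms of
  smaller sets. By induction on $|W|$, every $\Phi_W$, including
  $\Phi_V=\Phi$, is an integer combination of functions $\Phi_Q$ with
  $Q$ a clique. Assign each term of the combination for $\Phi$ to one
  maximal clique $C\supseteq Q$, and let $\Phi^C$ be the sum of the
  terms assigned to $C$.
\end{proof}

Note that the proof does not use the finiteness of the strategy sets,
and that it gives integer local potentials when $\Phi$ is integer.

\subsection{Potentials and payoffs.}

The converse and the description of the payoffs follow, essentially as
in~\cite{BT}.

\begin{theorem}[{\cite[Theorems 4.4 and 4.5]{BT}}]
  \label{thm:payoffs}
  If $\Phi$ has the form~\eqref{eq:decomp}, then the graphical games on
  $G$ with potential $\Phi$ are exactly the games
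  \begin{equation}
    \label{eq:payoffs}
    u_i(a)=\sum_{C\in\cC(G)\,:\,i\in C}\Phi^C(a^C)+f_i(a^{N(i)}),
  \end{equation}
  with arbitrary real functions $f_i$. Moreover, a potential game is
  strategically equivalent to a graphical game on $G$ if and only if
  its potential has the form~\eqref{eq:decomp}.
\end{theorem}

\begin{proof}
  Let $w_i$ be the sum over cliques in~\eqref{eq:payoffs}. Since
  $\Phi-w_i$ does not depend on $a_i$, a game $u$ has potential $\Phi$
  if and only if each $u_i-w_i$ does not depend on $a_i$. Since $w$ is
  graphical, $u$ is graphical if and only if each $u_i-w_i$ depends
  only on $a^{N(i)\cup\{i\}}$. Together these two conditions
  are~\eqref{eq:payoffs}.

  The games strategically equivalent to a game with potential $\Phi$
  are exactly the games with potential $\Phi$. If one of them is
  graphical, then~\eqref{eq:decomp} holds by Theorem~\ref{thm:main}.
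  If~\eqref{eq:decomp} holds, then $w$ is a graphical one.
\end{proof}

\subsection{The correspondence with Markov random fields.}

In~\cite{BT} this correspondence is the route to the decomposition.
Here it is a consequence.

\begin{proposition}
  \label{prop:mrf}
  Let $X$ be positive, and let $\Phi(a)=\log\PP[X=a]$. The following
  are equivalent.
  \begin{enumerate}
  \item $X$ is a Markov random field on $G$.
  \item For distinct non-adjacent $i$ and $j$, the variables $X_i$ and
    $X_j$ are independent given all the others.
  \item $\Phi$ is a potential of a graphical game on $G$.
  \item $\Phi$ has the form~\eqref{eq:decomp}.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) implies (2) because $V\setminus\{i,j\}$ is an
  $(\{i\},\{j\})$-cut.

  Assume (2), and define a game by
  \[
    u_i(a)=\log\PP[X_i=a_i\mid X_{-i}=a_{-i}]
    =\Phi(a)-\log\PP[X_{-i}=a_{-i}].
  \]
  The first expression and (2) show that it is graphical, and the
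  second shows that $\Phi$ is a potential. This gives (3), and (3)
  implies (4) by Theorem~\ref{thm:main}.

  Assume (4), and let $A$ be a $(U,W)$-cut. Let $Y$ be the set of
  vertices reachable from $U\setminus A$ by paths avoiding $A$, and let
  $Z=V\setminus(Y\cup A)$. No edge joins $Y$ to $Z$, so each clique
  lies in $Y\cup A$ or in $Z\cup A$. Hence $\PP[X=a]=e^{\Phi(a)}$ is a
  function of $a^{Y\cup A}$ times a function of $a^{Z\cup A}$, and so
  $X^Y$ and $X^Z$ are independent given $X^A$. As $U\subseteq Y\cup A$
  and $W\subseteq Z\cup A$, this gives (1).
\end{proof}

The equivalence of (1) and (4) is the Hammersley--Clifford theorem. By
the equivalence of (1) and (3), $\Phi\mapsto e^\Phi$ is a bijection
from the potentials of graphical games on $G$, normalized by
$\sum_a e^{\Phi(a)}=1$, to the laws of positive Markov random fields on
$G$. This is \cite[Proposition~4.6]{BT}.

\section{Counting updates along better-response paths.}
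\label{sec:paths}

A \emph{better-response path} is a sequence of profiles
$a(0),a(1),\ldots$ in which each step is an \emph{update}: a move by
one player with a positive gain. Let $\Delta$ denote distance in $G$,
and let $S_r(G,k)$ be the number of players $j$ with $\Delta(k,j)=r$.
We use the convention $0^0=1$.

\begin{theorem}
  \label{thm:updates}
  Let $K\geq1$, and consider a graphical potential game on $G$ in which
  no gain exceeds $K$. Along a better-response path in which every
  update gains at least $1$, player $k$ makes at most
  \begin{equation}
    \label{eq:bound}
    K\sum_{r=0}^\infty\left(1-\frac1K\right)^r S_r(G,k)
  \end{equation}
  updates.
\end{theorem}

We prove this in Section~\ref{sec:proof}. First we check that it
contains the bound of Babichenko and Tamuz, and give an example.

\begin{corollary}[{\cite[Theorem 5.3]{BT}}]
  \label{cor:BT}
  Consider a graphical potential game on $G$ whose local potentials are
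  integer and bounded in absolute value by $M\geq1$.\footnote{If $M<1$
    then the local potentials vanish and there are no updates.} Suppose
  that each vertex lies in at most $D$ maximal cliques. Then along any
  better-response path, player $k$ makes at most
  \[
    2DM\sum_{r=0}^\infty\left(1-\frac1{2DM}\right)^r S_r(G,k)
  \]
  updates.
\end{corollary}

\begin{proof}
  A move by one player changes at most $D$ local potentials, each by an
  integer of absolute value at most $2M$. So all gains are at most
  $K=2DM$, and positive gains are at least $1$.
\end{proof}

\begin{example}
  Consider the game of \cite[Example~5.4]{BT}, played on a square grid
  with blue and red edges. A player earns $1$ for each blue edge, and
  $-1$ for each red edge, along which she matches her neighbor. No gain
  exceeds $4$, and $S_r\leq4r$ for $r\geq1$. Hence, on a grid of any
  size, each player makes at most
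  $4\big(1+\sum_{r\geq1}4r(3/4)^r\big)=196$ updates.
\end{example}

\subsection{Proof of Theorem~\ref{thm:updates}.}
\label{sec:proof}

It suffices to treat a finite path $a(0),\ldots,a(L)$. Let
$\lambda=1-1/K$. For $A\subseteq V$, let $T(A)$ be the number of
updates made by players in $A$, and let $A^+$ consist of $A$ and all
its neighbors.

\begin{lemma}
  \label{lem:count}
  $T(A)\leq|A|+\lambda\,T(A^+)$ for every $A\subseteq V$.
\end{lemma}

\begin{proof}
  Let $b(t)$ agree with $a(0)$ on $A$ and with $a(t)$ elsewhere, and
  consider the gap $\Phi(a(t))-\Phi(b(t))$. It starts at $0$. It ends
  at most at $K|A|$, since $b(L)$ can be turned into $a(L)$ by at most
  $|A|$ moves.

  An update in $A$ raises the gap by at least $1$, because $b$ does not
  change. An update in $A^+\setminus A$ lowers it by at most $K-1$,
  because the player gains at least $1$ in $a$ and at most $K$ in $b$.
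  Any other update leaves it unchanged, because the player and her
  neighbors play the same in $a$ and in $b$. Therefore
  \[
    T(A)-(K-1)\big(T(A^+)-T(A)\big)\leq K|A|.
  \]
  Dividing by $K$ gives the claim.
\end{proof}

Let $B_r$ be the ball of radius $r$ around $k$, so that $B_0=\{k\}$ and
$B_r^+=B_{r+1}$. Applying the lemma to $B_0,\ldots,B_{m-1}$, and using
$T(B_m)\leq L$, we get
\[
  T(\{k\})\leq\sum_{r=0}^{m-1}\lambda^r|B_r|+\lambda^mL.
\]
Now let $m\to\infty$. The last term tends to $0$, and each player at
distance $s$ from $k$ contributes $\sum_{r\geq s}\lambda^r=K\lambda^s$
to the sum. This is the bound~\eqref{eq:bound}.\qed

\section{Games on infinite graphs.}
\label{sec:infinite}

Now let $G$ be countable and locally finite. Following~\cite{BT}, call
a graphical game on $G$ a \emph{generalized graphical potential game}
if, for some local potentials $\Phi^C$, it is strategically equivalent
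to the game $w_i(a)=\sum_{C\in\cC(G):\,i\in C}\Phi^C(a^C)$. Such a game
need not have a potential, but the bound reduces to the finite case.

\begin{theorem}
  \label{thm:infinite}
  Theorem~\ref{thm:updates} and Corollary~\ref{cor:BT} hold for
  generalized graphical potential games. In particular, a player whose
  bound is finite updates only finitely often, even along an infinite
  path.
\end{theorem}

\begin{proof}
  Only gains matter, so we may take the payoffs to be $w$. It again
  suffices to treat a finite path. Let $Z$ consist of $k$ and the
  players who update along it, and freeze everyone else at their
  initial strategies. What remains is a finite graphical game on the
  subgraph induced by $Z$. The sum of $\Phi^C$ over the finitely many
  maximal cliques that meet $Z$ is a potential for it, so
  Theorem~\ref{thm:updates} applies.

  The bound~\eqref{eq:bound} equals $K\sum_j\lambda^{\Delta(k,j)}$,
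  summed over the component of $k$. Passing to a subgraph can only
  remove terms and increase distances, so the bound for the subgraph is
  at most the bound for $G$. Corollary~\ref{cor:BT} follows as before,
  with $K=2DM$.
\end{proof}

This contains Theorems 6.3 and 6.4 of~\cite{BT}.

\begin{thebibliography}{99}

\bibitem{ACF}
L.~Arditti, G.~Como and F.~Fagnani, \emph{Separable games},
arXiv:2003.13128 (2020).

\bibitem{BT}
Y.~Babichenko and O.~Tamuz, \emph{Graphical potential games},
J. Econom. Theory \textbf{163} (2016), 889--899; arXiv:1405.1481.

\bibitem{Besag}
J.~Besag, \emph{Spatial interaction and the statistical analysis of
  lattice systems}, J. Roy. Statist. Soc. Ser. B \textbf{36} (1974),
192--236.

\bibitem{Borkar}
V.~S. Borkar, \emph{A simple proof of the Hammersley--Clifford
  theorem}, Applicationes Mathematicae, Online First version.

\bibitem{Clifford}
P.~Clifford, \emph{Markov random fields in statistics}, in Disorder in
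Physical Systems, Oxford University Press, 1990, 19--32.

\bibitem{Gill}
R.~D. Gill, \emph{The Hammersley--Clifford theorem}, lecture note,
University of Leiden, 2011.

\bibitem{GH}
Y.~Ginosar and R.~Holzman, \emph{The majority action on infinite
  graphs: strings and puppets}, Discrete Math. \textbf{215} (2000),
59--71.

\bibitem{Grimmett}
G.~R. Grimmett, \emph{A theorem about random fields}, Bull. London
Math. Soc. \textbf{5} (1973), 81--84.

\bibitem{HC}
J.~M. Hammersley and P.~Clifford, \emph{Markov fields on finite graphs
  and lattices}, unpublished manuscript, 1971.

\bibitem{KS}
T.~Kahle and S.~Sullivant, \emph{Lattice supported distributions and
  graphical models}, arXiv:2411.03139 (2024).

\bibitem{KLS}
M.~Kearns, M.~L. Littman and S.~Singh, \emph{Graphical models for game
  theory}, Proc. 17th Conference on Uncertainty in Artificial
Intelligence, 2001, 253--260.

\bibitem{MS}
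D.~Monderer and L.~S. Shapley, \emph{Potential games}, Games Econom.
Behav. \textbf{14} (1996), 124--143.

\bibitem{Moran}
G.~Moran, \emph{On the period-two-property of the majority operator in
  infinite graphs}, Trans. Amer. Math. Soc. \textbf{347} (1995),
1649--1667.

\bibitem{Ortiz}
L.~E. Ortiz, \emph{Graphical potential games}, arXiv:1505.01539 (2015).

\bibitem{SP}
G.~Sergeant-Perthuis, \emph{Bayesian/Graphoid intersection property for
  factorisation spaces}, arXiv:1903.06026 (2019).

\bibitem{TT}
O.~Tamuz and R.~J. Tessler, \emph{Majority dynamics and the retention
  of information}, Israel J. Math. \textbf{206} (2015), 483--507;
arXiv:1307.4035.

\end{thebibliography}

\end{document}
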